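\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,array,longtable,hyperref}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fol}{\mathcal{F}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
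\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }

\title[Birational Kleinian groups: a short proof]{A short proof of the classification of birational Kleinian groups in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's classification of birational Kleinian groups on projective surfaces. It follows the Enriques--Kodaira type of the quotient and does not use the classification of holomorphic foliations. We also show that one family, generated by Jonqui\`eres twists and having non-K\"ahler quotients, must be added to the original list.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Birational Kleinian groups}

\subsubsection{Definitions}
Every compact Riemann surface is the quotient of a domain of $\PP^1$ by a group of M\"obius transformations. In higher dimension one may ask what happens when M\"obius transformations are replaced by birational maps.

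A \emph{birational Kleinian group} is a quadruple $(Y,\Gamma,U,X)$ of the following kind. The variety $Y$ is smooth and projective over $\CC$, and $U\subset Y$ is connected and open in the Euclidean topology. The group $\Gamma\subset\Bir(Y)$ is infinite, and its elements restrict to biholomorphisms of $U$. The action on $U$ is free and proper, and $X=U/\Gamma$ is compact. Thus $\Gamma$ is a quotient of $\pi_1(X)$ and is finitely generated. A \emph{geometric conjugation} is a birational map $\varphi:Y\dashrightarrow Y'$ that restricts to an open embedding of $U$. It replaces the quadruple by $(Y',\varphi\Gamma\varphi^{-1},\varphi(U),X)$.

\subsubsection{Classical Kleinian groups}
A \emph{classical pair} $(\Gamma_1,D_1)$ consists of a subgroup of $\PGL_2(\CC)$ and a domain of $\PP^1$ on which it acts freely, properly and cocompactly. Such a domain is open and closed in the domain of discontinuity of $\Gamma_1$, so it is an invariant component of the latter. We allow $\Gamma_1=\{1\}$, $D_1=\PP^1$.

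\subsubsection{Earlier work}
The case $\Gamma\subset\PGL_3(\CC)$ was settled by Kobayashi--Ochiai, Mok--Yeung, Klingler and Cano--Seade \cite{KO80,MY93,Kli98,CS14}. The general two-dimensional case is the subject of Zhao's paper \cite{Zh26}, which contains the only proof known to us. Our references are to its arXiv version. Zhao first uses the work of Cantat and Delzant--Py to reduce to linear groups and to groups preserving a ruling. A ruling induces a foliation on $X$, and he then goes through Brunella's list of regular foliations \cite{Bru97}. That analysis takes up half of his paper. It relies on a theorem of Deroin--Guillot \cite{DG23}, Margulis superrigidity, the Ahlfors finiteness theorem, Maruyama's description of automorphisms of ruled surfaces, the description of centralizers in the Cremona group \cite{BD15,Zh19}, and a separate paper on Inoue surfaces \cite{Zh23}.

\subsection{Main results}
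We prove the three main theorems of \cite{Zh26}, the second with a necessary correction.

\begin{maintheorem}\label{A}
If $(Y,\Gamma,U,X)$ is a birational Kleinian group, then $Y$ has Kodaira dimension $-\infty$.
\end{maintheorem}

\begin{maintheorem}\label{B}
Let $(Y,\Gamma,U,X)$ be a birational Kleinian group of dimension two. In case $\Gamma$ is virtually cyclic or $X$ is of class VII, assume that no element of $\Gamma$ is loxodromic. After a geometric conjugation and a passage to a subgroup of finite index, $(Y,\Gamma,U,X)$ appears in the table of Section~\ref{table}.
\end{maintheorem}

The rows numbered up to $20$ are Zhao's. Row $21$ is new, and \emph{the theorem is false without it}: Example~\ref{example} satisfies the hypothesis and belongs to none of the twenty original rows. In row $21$ the group is generated by a Jonqui\`eres twist and $X$ is not K\"ahler. So the original statement holds unchanged whenever $X$ is K\"ahler or $\Gamma$ is not virtually cyclic. In particular we recover the following.

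\begin{maintheorem}\label{C}
Let $(Y,\Gamma,U,X)$ be a birational Kleinian group of dimension two with $U$ simply connected and $X$ K\"ahler. After the same changes, either $U$ is $\CC^2$, the ball or the bidisk and $\Gamma$ is a lattice acting in the standard way \textup{(}rows $7$, $13$, $14$\textup{)}, or $U$ is $D_1\times D_2$, $D_1\times\CC$ or $D_1\times\PP^1$ with the $D_i$ simply connected \textup{(}rows $17$, $19$, $20$\textup{)}.
\end{maintheorem}

\subsection{Strategy and plan}

\subsubsection{Strategy}
Unless $X$ is ruled, it contains no rational curve. The classification of surfaces then leaves three possibilities.
\begin{enumerate}
\item $\Gamma$ virtually has an infinite centre. Apart from the case of twists, the Zariski closure of a central subgroup is an algebraic group whose vector fields descend to $X$. They are therefore complete, and $U$ is a union of orbits.
\item $X$ is an Inoue surface. Then Liouville's theorem shows that the uniformizing map is polynomial.
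\item $K_X$ is ample. If $\Gamma$ preserves a ruling, the K\"ahler--Einstein metric splits the universal cover as a bidisk, and one integration by parts makes the ruling a product.
\end{enumerate}
We keep the structure theory of subgroups of the Cremona group. We also keep the theorems of Delzant--Py and Mok--Yeung, but need them only when $K_X$ is ample. Our other main inputs are the classification of compact complex surfaces and the Aubin--Yau theorem. None of the results listed above for Zhao's analysis of foliations is assumed, nor is the classification of projective structures.

\subsubsection{Sources of the arguments}
Lemma~\ref{regularize}, parts (1) and (3) of Lemma~\ref{ruling}, and the use of compact curves to exclude loxodromic elements come from \cite{Zh26}. We prove them again. The identity $T_\Fol^2=0$ in Section~\ref{general} is a case of the signature theorem of \cite{DG23}, and the K\"ahler--Einstein splitting that follows it is used in \cite{Bru97}. Lemma~\ref{Z2} is a case of the centralizer theorem of \cite{Zh19} and is close to \cite{SS19}; we prove it with the action on trees, as used in \cite{LPU24}. Distortion is used as in \cite{BD15}. The normal form in Proposition~\ref{twist} is classical for $q$-difference equations \cite{Bir13}.

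\subsubsection{Plan}
Section~\ref{kodaira} proves Theorem~\ref{A}. Section~\ref{prelim} states the results we quote and proves three general lemmas. Section~\ref{lox} excludes loxodromic elements, and Section~\ref{rulings} studies invariant rulings. Sections~\ref{centre} and~\ref{rigid} treat the three possibilities above. Section~\ref{final} contains the table, the end of the proofs and the new example.

\section{Non-negative Kodaira dimension}\label{kodaira}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $H^0(Y,mK_Y)\neq0$. A section $\alpha$ defines a continuous non-negative volume form $|\alpha|^{2/m}$, whose total mass is unchanged by birational pull-back. The sections of mass one form a compact $\Bir(Y)$-invariant set $S$. Hence $\sup_{\alpha\in S}|\alpha|^{2/m}$, the form of Narasimhan--Simha \cite{NS68}, is a finite invariant measure of full support. But $U$ contains infinitely many disjoint translates of a small ball, a contradiction.
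\end{proof}

From now on $Y$ is a surface, so it is birational to $B\times\PP^1$ for some curve $B$. We perform geometric conjugations and pass to subgroups of finite index without further notice. We often use the fact that \emph{an infinite subgroup of $\Gamma$ preserves no non-empty compact subset of $U$}. For instance, the base points of a $\Gamma$-invariant pencil lie outside $U$ and may be blown up.

\section{Preliminaries}\label{prelim}

\subsection{Groups of birational transformations}
According as the degrees of its iterates are bounded or grow linearly, quadratically or exponentially, a birational transformation of a surface is \emph{elliptic}, a \emph{Jonqui\`eres twist}, a \emph{Halphen twist} or \emph{loxodromic}, and there is no other case \cite{DF01}. A loxodromic element preserves no pencil. Some power of a Halphen twist preserves each member of a pencil of curves of genus one.

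Let $Y$ be rational. A subset of $\Bir(Y)$ is \emph{bounded} if its degrees are bounded. A product of finitely many bounded sets is bounded. By Weil's theorem, the Zariski closure of a bounded subgroup is a linear algebraic group, and it acts by automorphisms on some smooth projective model. A subgroup is \emph{elementary} if it fixes a point, a boundary point or a geodesic of the Picard--Manin hyperbolic space.

\begin{theorem}\label{cremona}
Let $Y$ be rational and let $\Gamma\subset\Bir(Y)$ be finitely generated.
\begin{enumerate}
\item \cite{Can11} If $\Gamma$ has no loxodromic element, then it is bounded, or preserves a pencil of rational curves, or contains a Halphen twist.
\item \cite{Can11,BC16} A loxodromic element generates a subgroup of finite index in its centralizer.
\item \cite{Can11,Ure21} If $\Gamma$ is elementary, contains a loxodromic element and is not virtually cyclic, then it virtually has an infinite bounded normal subgroup.
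\item \cite{DP12} If $\Gamma$ is non-elementary and is a quotient of $\pi_1(X)$ with $X$ compact K\"ahler, then $X$ fibres over a curve in such a way that the fundamental group of a general fibre maps into a bounded normal subgroup of $\Gamma$.
\item \cite[Appendix]{DP12} If $\Gamma$ contains a loxodromic element and an infinite bounded normal subgroup, then it is conjugate into $(\CC^*)^2\rtimes\GL_2(\ZZ)$.
\end{enumerate}
\end{theorem}

\subsection{Compact complex surfaces}
The next statement is the Enriques--Kodaira classification \cite{BHPV}, together with the classification of class VII surfaces with $b_2=0$ \cite{Ino74,Tel94}.

\begin{theorem}\label{EK}
Let $X$ be a compact complex surface with infinite fundamental group and no rational curve. If $X$ is of class VII, assume that $b_2(X)=0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $X$ is a torus, a bielliptic surface or a Hopf surface, and $\pi_1(X)$ is virtually abelian.
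\item[(b)] $X$ is a Kodaira surface or a properly elliptic surface. The fibres of its elliptic fibration are smooth elliptic curves, possibly multiple, and every holomorphic vector field is tangent to them. The fundamental group of a general fibre maps onto a normal subgroup of $\pi_1(X)$ whose centralizer has finite index.
\item[(c)] $X$ is an Inoue surface, and contains no curve.
\item[(d)] $K_X$ is ample.
\end{enumerate}
Except for Hopf and Inoue surfaces, a positive multiple of $K_X$ has a non-zero section.
\end{theorem}

We shall also use the following facts. A surface with an atlas in $\PP^2$ whose transition maps are projective satisfies $c_1^2=3c_2$ \cite{KO80}. If moreover $K_X$ is ample, it is a ball quotient \cite{Yau77} and the atlas is the standard one \cite{MY93}.

\subsection{Three general lemmas}

\begin{lemma}\label{regularize}
Let $A\subset\Gamma$ be an infinite subgroup, and let $\varphi:Y\dashrightarrow Y'$ be a birational map conjugating $A$ into $\Aut(Y')$. After finitely many blow-ups of finite $A$-invariant subsets of $Y'$, the map $\varphi$ is a geometric conjugation. In particular, if $A$ is bounded, we may assume that its Zariski closure acts on $Y$.
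\end{lemma}

\begin{proof}
The indeterminacy points of $\varphi$ in $U$ form a finite $A$-invariant set, so there are none. The group $A$ permutes the finitely many curves that meet $U$ and are contracted by $\varphi$. Blow up their images and repeat. After finitely many steps none of these curves is contracted, and then $\varphi|_U$ is an open embedding. Finally, a finite $A$-invariant set is invariant under the Zariski closure of $A$.
\end{proof}

\begin{lemma}\label{flow}
A connected algebraic subgroup of $\Aut(Y)$ that commutes with $\Gamma$ preserves $U$.
\end{lemma}

\begin{proof}
Its vector fields descend to the compact surface $X$, so they are complete on $U$.
\end{proof}

\begin{lemma}\label{curves}
Suppose that $Y$ is rational and that $U$ contains a compact irreducible curve $C$. Then $\Gamma$ preserves a pencil. If $C$ is rational, we are in row $20$. Otherwise $\Gamma$ is virtually abelian.
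\end{lemma}

\begin{proof}
Choose infinitely many pairwise disjoint translates $C_i$ of $C$. Their classes are pairwise orthogonal and have the same square. By the Hodge index theorem this square is zero and the classes are proportional. As $Y$ is rational, suitable multiples of $C_1$ and $C_2$ span a pencil without base points. Let $p:Y\to\PP^1$ be its Stein factorization. Any compact irreducible curve in $U$ misses some $C_i$ and, by the same argument, has square zero. It is therefore the support of a fibre of $p$. The fibres near $C$ lie in $U$, so $\Gamma$ preserves $p$. Almost all the $C_i$ are smooth fibres, so $C$ is isomorphic to a smooth fibre.

Suppose that $C\simeq\PP^1$. By freeness no non-trivial element preserves $C$. So $C$ embeds in $X$ with square zero, and $X$ is ruled \cite[V.4]{BHPV}. The components of the fibres of $X$ lift to whole fibres of $p$. Thus $U=p^{-1}(D_1)$, the fibres over $D_1$ are smooth, and $(\Gamma,D_1)$ is a classical pair. Since $D_1\neq\PP^1$, the ruling $p$ is trivial over a Zariski neighbourhood of $D_1$. This is row $20$.

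Suppose that $C$ has positive genus. A neighbourhood of $C$ made of fibres is relatively compact in $U$. So $\Gamma$ acts on the base with finite kernel and discrete image. The relatively minimal model of $p$ is unique, and it has singular fibres because its Euler characteristic is positive. Hence the image has a finite orbit and is virtually abelian. Being finitely generated, so is $\Gamma$.
\end{proof}

A rational curve of $X$ lifts to $U$. So if $Y$ is rational, either we are in row $20$ or $X$ has no rational curve.

\section{There are no loxodromic elements}\label{lox}

\subsection{Exclusion}
\begin{proposition}\label{nolox}
Under the hypothesis of Theorem~\ref{B}, no element of $\Gamma$ is loxodromic.
\end{proposition}

\begin{proof}
Suppose the contrary. Then $\Gamma$ is not virtually cyclic and $X$ is not of class VII. No pencil is invariant, so $Y$ is rational and, by Lemma~\ref{curves}, $U$ contains no compact curve. Hence Theorem~\ref{EK} applies, and the fundamental group of any smooth curve of $X$ has infinite image in $\Gamma$.

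In cases (a) and (b) we may thus assume that $\Gamma$ has an infinite centre. By Theorem~\ref{cremona}(2), the centre contains a power of a loxodromic element, and then $\Gamma$ is virtually cyclic. So $K_X$ is ample.

By Theorem~\ref{cremona}(3) and (4), we may assume that $\Gamma$ has an infinite bounded normal subgroup. By (5), $\Gamma$ is conjugate into $T\rtimes\GL_2(\ZZ)$, where $T=(\CC^*)^2$. A bounded subgroup has finite image in $\GL_2(\ZZ)$, so $\Gamma\cap T$ is infinite. It is invariant under a hyperbolic matrix, hence Zariski dense in $T$. By Lemma~\ref{regularize} we may assume that $T$ acts on $Y$. The bivector $x\partial_x\wedge y\partial_y$ is then holomorphic on $U$ and $\Gamma$-invariant up to sign. Its square is a non-zero section of $-2K_X$, which is absurd.
\end{proof}

\subsection{Linear groups and rulings}
A \emph{ruling} is a morphism $r:Y\to B$ onto a curve, with general fibre $\PP^1$.

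\begin{corollary}\label{dichotomy}
Under the hypothesis of Theorem~\ref{B}, we may assume that $\Gamma$ preserves a ruling, or that $Y=\PP^2$ and $\Gamma\subset\PGL_3(\CC)$.
\end{corollary}

\begin{proof}
If $Y$ is not rational, its ruling is unique. Otherwise apply Theorem~\ref{cremona}(1). A power of a Halphen twist would preserve the Haar measure of a general curve of its pencil while acting properly on an open subset of that curve, which is impossible. If $\Gamma$ is bounded, we may assume that $\Gamma\subset\Aut^0(Y)$ by Lemma~\ref{regularize}. A rational surface other than $\PP^2$ has a ruling, and $\Aut^0(Y)$ preserves it.
\end{proof}

\section{Invariant rulings}\label{rulings}

\subsection{The base and the foliation}
Let $r:Y\to B$ be a $\Gamma$-invariant ruling. Put $\Omega=r(U)$, let $\Gamma_B$ be the image of $\Gamma$ in $\Aut(B)$, and let $\Gamma_r\subset\PGL_2(\CC(B))$ be the kernel. The open set $\Omega$ is the union of the $\Gamma_B$-translates of a compact subset. After contractions we may assume that every $(-1)$-curve contained in a fibre meets $U$.

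\begin{lemma}\label{ruling}
\begin{enumerate}
\item $\Gamma$ acts by automorphisms on $r^{-1}(\Omega)$.
\item If $\Gamma_B$ is relatively compact, then $\Omega=B$. If $\Omega=B$, then $\Gamma$ is virtually contained in $\Aut^0(Y)$.
\item The fibres of $r$ induce a regular foliation $\Fol$ on $X$.
\item If $B=\PP^1$ and $\Gamma_B$ is cyclic, then either $\Omega=\PP^1$ or, in a suitable coordinate, $\Gamma_B$ is generated by $x\mapsto ax$ with $0<|a|<1$ and $\Omega$ is $\CC^*$ or $\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma=\delta\circ\epsilon^{-1}$ be the minimal resolution of $\gamma\in\Gamma$. Suppose that $\delta$ contracts a $(-1)$-curve $E$ over $\Omega$. Then $\epsilon(E)$ is a curve of square at least $-1$ in a fibre over $\Omega$. It is a $(-1)$-curve or a whole fibre, so it meets $U$. But $\gamma$ contracts it, which is impossible. The same applies to $\gamma^{-1}$.

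(2) For an invariant metric, the distance to $B\setminus\Omega$ is invariant, hence bounded away from zero on $\Omega$. As $B$ is connected, $\Omega=B$. In that case $\Gamma\subset\Aut(Y)$ by (1). The canonical class and the components of fibres span the N\'eron--Severi space, so $\Gamma$ acts on it through a finite group and is virtually contained in $\Aut^0(Y)$.

(3) The singular points of the reduced fibres that lie in $U$ form a finite invariant set, so there are none.

(4) If a generator $h$ is a rotation, apply (2). Otherwise $h$ acts properly on the complement $\Omega_h$ of its fixed points, and each orbit in $\Omega_h$ accumulates at each fixed point. If $\Omega$ contains a fixed point, it therefore contains $\Omega_h$. If it does not, $\Omega/\langle h\rangle$ is compact and open in $\Omega_h/\langle h\rangle$, so $\Omega=\Omega_h$ and $h$ is not parabolic.
\end{proof}

We need Bott's vanishing theorem \cite{Bot70} in a simple form. \emph{If a holomorphic vector bundle on $X$ has transition matrices that are constant along $\Fol$, then its Chern numbers $c_1^2$ and $c_2$ vanish.} Indeed, glue the flat connections of the given trivializations with a partition of unity. The connection and curvature matrices are multiples of $dt$, where $t$ is a local first integral, and $dt\wedge dt=0$. In particular the normal bundle of $\Fol$ satisfies $N_\Fol^2=0$.

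\begin{corollary}\label{list}
Under the hypothesis of Theorem~\ref{B}, if $X$ has no rational curve, then it is of one of the types \textup{(a)--(d)} of Theorem~\ref{EK}.
\end{corollary}

\begin{proof}
A surface of class VII has a negative definite intersection form and satisfies $b_2=c_2=-c_1^2$. If a ruling is invariant, $N_\Fol^2=0$ gives $c_2=T_\Fol\cdot N_\Fol=0$. If $\Gamma\subset\PGL_3(\CC)$, then $c_1^2=3c_2$ gives $c_2=0$.
\end{proof}

\subsection{Compact leaves}
For $\gamma\in\Gamma_r$, let $t(\gamma)\in\CC(B)$ be the function $\tr^2/\det$. Suppose that the leaves of $\Fol$ are the fibres of a fibration of $X$. This holds if $\Gamma_B$ acts properly on $\Omega$, since $r$ then induces a map $X\to\Omega/\Gamma_B$. Let $N\subset\Gamma_r$ be the image of the fundamental group of a general leaf. It is normal in $\Gamma$. It is the stabilizer of a general leaf in $U$, and has finite index in the stabilizer of every leaf in $U$.

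If $B\setminus\Omega$ is finite, then $t(\gamma)$ is constant for all $\gamma\in N$. Otherwise $\gamma$ would act as an irrational rotation on some smooth fibre meeting $U$, contradicting properness.

\begin{proposition}\label{compact}
Suppose that $\Fol$ is a fibration of genus $g\geq1$. If $g\geq2$, suppose also that $t(\gamma)$ is constant for all $\gamma\in N$. Then we are in row $1$ or $17$ if $g\geq2$, and in row $2$, $3$, $18$ or $19$ if $g=1$.
\end{proposition}

\begin{proof}
\step{Genus at least two}
On each general fibre of $r$, the group $N$ acts as a non-elementary Kleinian group, hence as a Zariski dense subgroup of $\PGL_2(\CC)$. The corresponding adjoint representations are irreducible and have the same character $t-1$. So these actions are conjugate to a fixed one by a unique M\"obius map, which by uniqueness depends rationally on the base point. We thus get birational coordinates $(x,y)\in B\times\PP^1$ in which $N\subset\{1\}\times\PGL_2(\CC)$. An element $(x,y)\mapsto(\gamma_Bx,M(x)y)$ of $\Gamma$ normalizes $N$, so $M$ is constant. As $N$ has no finite orbit, Lemma~\ref{regularize} gives $U\subset B\times\PP^1$.

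The second projection of $U$ lies in a component $D$ of the domain of discontinuity of $N$. Each leaf in $U$ is open in some $\{x\}\times D$ and has compact quotient by $N$. Hence $U=\Omega\times D$. Since $\Aut(D/N)$ is finite, $N$ has finite index in the second projection of $\Gamma$, and we may assume that $\Gamma=\Gamma_B\times N$. If $\Gamma_B$ is finite we are in row $1$. Otherwise $\Aut(B)$ is not compact, so $B=\PP^1$ and we are in row $17$.

\step{Genus one}
The leaves in $U$ are planar covers of elliptic curves, so they are copies of $\CC$ or $\CC^*$. On a general fibre of $r$, therefore, $N$ is a lattice of translations or of homotheties. All leaves of $X$ are smooth elliptic curves, so their $j$-invariant is holomorphic on a compact base, hence constant. It follows that the ratio of the two generating translations, or the multipliers of the homotheties, do not depend on the fibre. In particular the fixed points of $N$ form rational sections. So there are birational coordinates $(x,y)$ in which $N$ is a lattice in the group $G=\CC$ or $\CC^*$ acting on $y$.

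The group $\Gamma$ normalizes $G$ and its lattice $N$, so we may assume that it commutes with $G$. By Lemmas~\ref{regularize} and~\ref{flow}, $G$ acts on $Y$ and preserves $U$. The action on $U$ is proper because that of $N$ is. Distinct orbits thus have disjoint invariant neighbourhoods. Since $r$ is open and a general fibre contains only one non-trivial orbit, every fibre of $r|_U$ is a single orbit. Hence $\Omega=U/G$ and $\Gamma_r=N$. As $U/N\to\Omega$ is proper, $\Gamma_B$ acts properly on $\Omega$.

Suppose that $\Gamma_B$ is finite. We may assume that $\Gamma$ is a torsion-free lattice in $G$. Then $\Omega=B$ and $U$ is Zariski open. If $G=\CC$, the action is free, so $U$ is a principal $\CC$-bundle over $B$. Its class in $H^1(B,\OO_B)$ defines the extension in row $2$. If $G=\CC^*$, contract $(-1)$-curves in the fibres until $Y$ becomes a $\PP^1$-bundle. The fixed points of $G$ then form two disjoint sections, and we are in row $3$.

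Suppose that $\Gamma_B$ is infinite. Then $B=\PP^1\neq\Omega$. By Selberg's lemma we may assume that $\Gamma_B$ is torsion-free, so $(\Gamma_B,\Omega)$ is a classical pair. The points of $\Omega$ over which $G$ does not act freely on $U$ form a finite invariant set, so there are none. Thus $U$ is the restriction to $\Omega$ of an algebraic principal $G$-bundle over a Zariski open subset of the affine line. Such a bundle is trivial. So $U=\Omega\times G$, and the elements of $\Gamma$, which commute with $G$, have the form given in row $18$ or $19$.

In row $18$ it remains to remove the torsion of $N\simeq\ZZ\times\ZZ/k$. By Maskit's planarity theorem \cite{Mas65}, $\Gamma_B$ is a free product of closed orientable surface groups and infinite cyclic groups. The kernel of $\Gamma_B\to H_1(\Gamma_B,\ZZ/k)$ meets each surface factor in a subgroup of index divisible by $k$, so every class in $H^2(\Gamma_B,\ZZ/k)$ vanishes on this kernel. Hence the central extension $\Gamma/\ZZ$ of $\Gamma_B$ virtually splits, as required.
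\end{proof}

\subsection{Non-rational surfaces}
\begin{proposition}\label{irrational}
If $Y$ is not rational, we are in one of the rows $1$ to $6$.
\end{proposition}

\begin{proof}
The group $\Aut(B)$ is compact, so by Lemma~\ref{ruling} we have $\Omega=B$ and may assume that $\Gamma\subset\Aut^0(Y)$. If $\Gamma_B$ is finite, then $\Fol$ is a fibration, of positive genus because $\Gamma_r$ is infinite, and Proposition~\ref{compact} applies. Otherwise $B$ is elliptic. Let $G$ be the Zariski closure of $\Gamma$, which we may assume connected. It is transitive on $B$, so $Y$ is a $\PP^1$-bundle. By Rosenlicht's theorem \cite{Ros56}, the connected centre $Z$ of $G$ is also transitive on $B$. Therefore the kernel $K$ of $G\to\Aut(B)$ acts faithfully on a fibre, and $G=ZK^0$. As $G$ is not compact, $\dim K>0$.

If $G$ is not commutative, neither is $K^0$, so its centralizer in $\PGL_2(\CC)$ is trivial. Then $Z\cap K=\{1\}$ and $Y=Z\times\PP^1=B\times\PP^1$. By Lemma~\ref{flow}, $U=B\times D_1$, and $\Gamma$ acts properly and cocompactly on $D_1$. As a finitely generated subgroup of $B\times\PGL_2(\CC)$, it is virtually torsion-free, and we are in row $4$.

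If $G$ is commutative, then $K$ is $\CC$ or $\CC^*$. So $G$ has an open orbit, whose complement is one section or two disjoint sections. The set $U$ is $G$-invariant and cannot contain these compact invariant curves. Hence $U\simeq G$ and $X=G/\Gamma$ is a torus. If $K=\CC^*$ we are in row $6$. If $K=\CC$ we are in row $4$ or $5$, according as the principal $\CC$-bundle $U\to B$ is trivial or not.
\end{proof}

\subsection{Commuting pairs}
\begin{lemma}\label{Z2}
Let $\Lambda\simeq\ZZ^2$ be a group of birational transformations that preserves a ruling over $\PP^1$ and acts faithfully on the base. Then $\Lambda$ is bounded, and it virtually preserves a rational section.
\end{lemma}

\begin{proof}
For $x\in\PP^1$, let $K_x$ be the completion of $\CC(\PP^1)$ at $x$, and $\mathcal T_x$ the tree of $\PGL_2(K_x)$ \cite{Ser80}. A model of the ruling that is a $\PP^1$-bundle amounts to a family of vertices $v_x\in\mathcal T_x$, almost all standard. An element $\lambda\in\Lambda$ induces isometries $\mathcal T_x\to\mathcal T_{\lambda x}$, almost all of which respect the standard vertices. We look for an invariant family. On the base, $\Lambda$ acts by translations or by homotheties, so every orbit is free or is a fixed point.

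On a free orbit $\Lambda x$, the map $\lambda\mapsto\lambda^{-1}v_{\lambda x}\in\mathcal T_x$ takes equal values at the two ends of all but finitely many edges of the Cayley graph of $\ZZ^2$. This graph has one end, so the map is constant outside a finite set. Changing finitely many vertices makes it constant. Only finitely many orbits need such a change.

At a fixed point $x_0$, the group $\Lambda$ acts on $\mathcal T_{x_0}$. If no element is hyperbolic, a subgroup of index at most two fixes a vertex. Otherwise $\Lambda$ fixes both ends of an axis. Send these ends to $0,\infty\in\PP^1(K_{x_0})$. Two generators of $\Lambda$ become $(f(x),a(x)y)$ and $(g(x),b(x)y)$, where the leading terms of $a$ and $b$ are multiples of $x^k$ and $x^l$, with $(k,l)\neq(0,0)$. Commutation reads
\[
a(g(x))/a(x)=b(f(x))/b(x).
\]
If $f=\alpha x$ and $g=\beta x$, the constant terms give $\beta^k=\alpha^l$. If $f=x+\alpha$ and $g=x+\beta$, the terms in $1/x$ give $k\beta=l\alpha$. Both relations contradict faithfulness.

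So $\Lambda$ virtually acts by automorphisms on a Hirzebruch surface. It preserves the negative section if there is one. On $\PP^1\times\PP^1$, being abelian, it virtually fixes a point of the second factor.
\end{proof}

\section{Groups with infinite centre}\label{centre}

In this section and the next, $Y$ is rational, $X$ has no rational curve, and $\Gamma$ has no loxodromic element. Corollaries~\ref{dichotomy} and~\ref{list} apply.

\subsection{Bounded central subgroups}
\begin{proposition}\label{bounded}
Let $A$ be an infinite bounded central subgroup of $\Gamma$. Suppose either that $A=\Gamma$, or that $X$ is of type \textup{(b)} and $A$ is the image of the fundamental group of a general fibre. Then we are in the table. If $\Gamma$ is cyclic, we are in row $3$, $15$ or $16$.
\end{proposition}

\begin{proof}
Let $G$ be the identity component of the Zariski closure of $A$. It is commutative and commutes with $\Gamma$. By Lemmas~\ref{regularize} and~\ref{flow} it acts on $Y$ and preserves $U$. It has no fixed point in $U$.

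Suppose that the general orbits of $G$ are curves. They are rational, so they define a $\Gamma$-invariant ruling. If $A=\Gamma$, then $\Gamma_B$ is finite and $\Omega=B$. In the other case the vector fields of $G$ descend to $X$, so $\Fol$ is the elliptic fibration. Either way Proposition~\ref{compact} applies. For cyclic $\Gamma$ it gives row $3$.

Suppose that $G$ has an open orbit $O$. Then $O\simeq G$ and $O\subset U$. Also $\Gamma\subset G$, because $\Gamma$ commutes with $G$. If $U=O$, then $\Gamma$ is a lattice in $\CC^2$, $\CC\times\CC^*$ or $(\CC^*)^2$, and we are in row $7$, $8$ or $9$.

Otherwise $U\setminus O$ is a finite union of one-dimensional orbits $L_i$, each closed in $U$. The wedge product of a basis of vector fields of $G$ descends to a non-zero section of $-K_X$ that vanishes on the curves $L_i/\Gamma$. By Theorem~\ref{EK}, $X$ is a Hopf surface. So we may assume that $\Gamma$ is cyclic. Then $G$, its closure, is $\CC\times\CC^*$ or $(\CC^*)^2$. Each $L_i$ is isomorphic to $\CC^*$, since $\Gamma$ acts cocompactly on it. The number of the $L_i$ equals the number of ends of $G/\Gamma=X\setminus\bigcup L_i/\Gamma$.

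If $G=\CC\times\CC^*$, with coordinates $(x,y)$, then $G/\Gamma\simeq\RR^2\times(S^1)^2$ has one end. The single curve $L_1$ is an orbit of the factor $\CC^*$ and is $G$-invariant, so it lies in the fibre $x=\infty$.

If $G=(\CC^*)^2$, then $G/\Gamma\simeq\RR\times(S^1)^3$ has two ends. So $U$ is a toric surface whose fan consists of two rays. They are not opposite, because $U$ contains no $\PP^1$. Choose coordinates $(x,y)$ on $G$ such that the one-parameter subgroup $\{x=1\}$ lies strictly between the rays. Then $x$ has a zero along one of the $L_i$ and a pole along the other.

In both cases every fibre of $x:U\to\PP^1$ is a copy of $\CC^*$. After blowing up fixed points of $G$, the map $x$ is a ruling of $Y$ whose singular fibres lie over the fixed points of $G$ in the base. We are in row $16$ or $15$ respectively.
\end{proof}

\subsection{Central twists}
We use the following remark. Let $f(x,y)=(ax,M(x)y)$ with $M\in\PGL_2(\CC[x])$.
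\begin{equation}\label{section}\tag{$*$}
\text{If $f$ preserves a rational section, then $f$ is elliptic.}
\end{equation}
Indeed, an element of $\SL_2(\CC[x])$ moves the section to $y=\infty$. Then $f=(ax,cy+P(x))$ with $c\in\CC^*$ and $P\in\CC[x]$, and the iterates have bounded degree.

\begin{proposition}\label{twist}
If a central element $f\in\Gamma$ is not elliptic, then we are in the table.
\end{proposition}

\begin{proof}
The group $\Gamma$ is unbounded, so it preserves a ruling. By Lemma~\ref{ruling}(2), $\Omega\neq\PP^1$ and $\Gamma_B$ is infinite. The image $f_B$ of $f$ in $\Gamma_B$ has infinite order. Otherwise some power $f^k$ lies in $\Gamma_r$, and $t(f^k)$ is $\Gamma_B$-invariant, hence constant; by the Cayley--Hamilton theorem $f^k$ would be elliptic. So $\Gamma_B$, which centralizes $f_B$, is abelian. By Lemma~\ref{Z2} it has rank one, and we may assume that $\Gamma=\langle f\rangle\times\Gamma_r$.

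Apply Lemma~\ref{ruling}(4). If $\Omega=\CC^*$, then $\Gamma_B$ acts properly and Proposition~\ref{compact} concludes. So let $\Omega=\CC$ and $f_B(x)=ax$, with $0<|a|<1$. The group $\Gamma$ acts by automorphisms on $r^{-1}(\CC)$, where only the fibre over $0$ can be singular. We may assume that $\Gamma$ preserves each component of this fibre. Then we may take for $Y$ a blow-up of $\PP^1\times\PP^1$ over $x=0$, with $f=(ax,M(x)y)$ and $M\in\PGL_2(\CC[x])$.

Suppose that $\Gamma_r$ is infinite. Being finitely generated and linear, it contains an element $\gamma$ of infinite order. The function $t(\gamma)$ is $f_B$-invariant, hence constant. So the fixed points of $\gamma$ form one or two rational sections, and $f^2$ preserves them. This contradicts \eqref{section}. We may therefore assume that $\Gamma=\langle f\rangle$.

We now normalize $f$ holomorphically. Let $y_0$ be a fixed point of $M(0)$ whose multiplier has modulus at least one. Consider holomorphic functions $h$ on a small disk with $h(0)=y_0$, and the distance $\sup|h_1-h_2|/|x|$. The operator $h(x)\mapsto M(x)^{-1}h(ax)$ is a contraction of a ball of this space. Its fixed point extends to a holomorphic map $\CC\to\PP^1$ by the equation $h(x)=M(x)^{-1}h(ax)$. Move this invariant section to $y=\infty$ by a holomorphic map $\CC\to\SL_2(\CC)$. Then $f=(ax,c(x)y+d(x))$, with $c,d$ entire and $c$ nowhere zero. Multiplying $y$ by $\prod_{n\geq0}c(a^nx)/c(0)$ makes $c$ constant. Adding an entire function to $y$ then removes every monomial $x^m$ of $d$ with $a^m\neq c$. Thus a biholomorphism $\Phi(x,y)=(x,H(x)y)$ of $\CC\times\PP^1$ conjugates $f$ to an elliptic map $f_0=(ax,cy+\varepsilon x^m)$.

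Let $Y_0$ be the blow-up of $\PP^1\times\PP^1$ at the images under $\Phi$ of the points blown up in $Y$. Then $(Y_0,\langle f_0\rangle,\Phi(U),X)$ is a birational Kleinian group. By Proposition~\ref{bounded} it is in row $3$, $15$ or $16$. Finally, $x$ defines a section of a flat line bundle on $X$ with a non-empty zero divisor, so $X$ is not K\"ahler. This is row $21$.
\end{proof}

\section{Inoue surfaces and surfaces of general type}\label{rigid}

Here we assume in addition that $\Gamma$ is not virtually abelian. We write $\pi=\pi_1(X)$, and denote by $\rho:\pi\to\Gamma$ the quotient map and by $\mathcal D:\widetilde X\to U$ the covering map.

\subsection{Inoue surfaces}
We recall Inoue's construction \cite{Ino74}. The group $\pi=\Delta\rtimes\langle g\rangle$ acts on $\widetilde X=\HH\times\CC$ by affine maps. The subgroup $\Delta$ is $\ZZ^3$ or a lattice in the Heisenberg group. Its elements have the form $(z,w)\mapsto(z+a,w+bz+c)$, and the numbers $a$ form a dense subgroup of $\RR$. It acts cocompactly on each hypersurface $\im z=\mathrm{const}$. The action of $g$ on $\Delta^{\mathrm{ab}}\otimes\RR$ has no eigenvalue of modulus one.

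\begin{proposition}\label{inoue}
If $X$ is an Inoue surface, we are in row $12$.
\end{proposition}

\begin{proof}
\step{The group $\rho(\Delta)$ is bounded}
We may assume that $\Gamma$ preserves a ruling. For $\gamma=(\gamma_Bx,M(x)y)$, let $d(\gamma)$ be the degree of $M:\PP^1\to\PP^3$. The function $d$ is subadditive and symmetric, and $1+d$ is comparable to the degree. So $\mu(\gamma)=\lim d(\gamma^n)/n$ is invariant under conjugation and vanishes exactly on the elliptic elements. The group $[\Delta,\Delta]$ is central in $\Delta$ and generated by one commutator $\delta=[\delta_1,\delta_2]$. Since $\delta^{n^2}=[\delta_1^n,\delta_2^n]$, we have $\mu(\rho(\delta))=0$, and $d\circ\rho$ is bounded on $[\Delta,\Delta]$. Hence $\mu\circ\rho$ induces a seminorm on $\Delta^{\mathrm{ab}}\otimes\RR$. Being $g$-invariant, it vanishes on the stable and unstable subspaces of $g$, so it is zero. As $\Delta$ is a product of finitely many cyclic subgroups, $\rho(\Delta)$ is bounded.

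\step{Its closure is unipotent and transitive}
The group $\rho(\Delta)$ is infinite. Let $G$ be the identity component of its Zariski closure, and replace $\Delta$ by $\Delta\cap\rho^{-1}(G)$. The group $G$ is nilpotent and normalized by $\Gamma$, and by Lemma~\ref{regularize} it acts on $Y$. If its orbits were curves, they would define an invariant ruling with $\Gamma_B$ virtually cyclic. By Lemma~\ref{ruling}(4), after passing to a finite cover of $X$, either $\Gamma_B$ would fix a point of $\Omega$ or $\Fol$ would be a fibration. In both cases $X$ would contain a curve. So $G$ has an open orbit $O$, on which $\Gamma$ acts by automorphisms. The invariant analytic set $U\setminus O$ contains no curve, so it is finite, and hence empty.

Write $G=T\times G_u$, with $T$ a torus of dimension at most two and $G_u$ unipotent. If $\rho(g)$ acted on $T$ by a hyperbolic matrix, it would be a loxodromic monomial map. So some power $g^k$ acts unipotently on $T$. The projection $\Delta^{\mathrm{ab}}\to T$ then vanishes on $(g^k-1)^2\Delta^{\mathrm{ab}}$, which has finite index. Since its image is Zariski dense, $T$ is trivial. Thus $G$ is unipotent and $O$ is an affine plane.

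\step{The map $\mathcal D$ is polynomial}
Let $\phi$ be the pull-back by $\mathcal D$ of a regular function on $O$. Its $\Delta$-translates span a finite-dimensional unipotent module. We claim that every holomorphic function with this property is a polynomial. Fix $z$. The group $\Delta$ preserves the Euclidean metrics of the lines $\{z\}\times\CC$ and is cocompact on the hypersurface through them. So an element of word length $O(1+|w|)$ brings $(z,w)$ into a fixed compact set. A unipotent representation grows polynomially in the word length. By Liouville's theorem, $\phi=\sum_{j\leq n}\phi_j(z)w^j$. The group $\Delta$ acts on the leading coefficient $\phi_n$ by translations of $z$. Hence a fixed iterate of the difference operator of step $a$ kills $\phi_n$, for arbitrarily small $a$. So $\phi_n$ is a polynomial. Subtracting $\phi_nw^n$ and using induction on $n$ proves the claim.

Thus $\mathcal D$ extends to a dominant $\pi$-equivariant polynomial map $\CC^2\to O$. The locus over which it is not a finite \'etale cover is a proper Zariski closed subset of $O$. It is invariant under $\rho(\Delta)$, hence under $G$, so it is empty. As $O$ is simply connected, $\mathcal D$ is an isomorphism, and $\mathcal D^{-1}$ is the required geometric conjugation.
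\end{proof}

\subsection{Ample canonical bundle}\label{general}
\begin{proposition}\label{ample}
If $K_X$ is ample, we are in row $1$, $13$, $14$ or $17$.
\end{proposition}

\begin{proof}
If $\Gamma\subset\PGL_3(\CC)$, the facts recalled after Theorem~\ref{EK} give row $13$. So let $\Gamma$ preserve a ruling. The fibres over $\Omega$ are smooth. Otherwise $\Gamma$ would virtually preserve a component that meets $U$ and fix a node on it. It would then virtually be a classical Kleinian group with a fixed point, hence virtually abelian.

\step{The universal cover is a bidisk}
To $u\in U$ attach the Lie algebra of holomorphic vector fields on the fibre of $r$ through $u$. This defines a bundle of rank three on $X$, with transition matrices constant along $\Fol$. The order of vanishing at $u$ filters it with quotients $T_\Fol$, $\OO_X$ and $T_\Fol^*$, so its second Chern number is $-T_\Fol^2$. Bott's vanishing gives $T_\Fol^2=N_\Fol^2=0$. Since $-K_X=T_\Fol+N_\Fol$, we obtain
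\[
K_X\cdot T_\Fol=K_X\cdot N_\Fol .
\]
Thus $T_\Fol$ has the same slope as $T_X$. By the Aubin--Yau theorem, $X$ has a K\"ahler--Einstein metric \cite{Yau77}, and a holomorphic subbundle with the same slope as $T_X$ is parallel \cite[V.8]{Kob87}. By de Rham's theorem $\widetilde X=\HH\times\HH$, with coordinates $(z,w)$ in which the leaves are $z=\mathrm{const}$, and $\pi$ is a cocompact lattice in $\PSL_2(\RR)^2$.

\step{The ruling is a holomorphic product}
In birational coordinates, write $\mathcal D=(x(z),y(z,w))$. Let $q(z,w)$ be the Schwarzian derivative of $y$ with respect to $w$. It does not depend on the choice of the fibre coordinate. So it is holomorphic, and $q\,dw^2$ is $\pi$-invariant. The function $u=|q|^2(\im w)^4$ and the closed form $\omega=i\,dw\wedge d\bar w/(\im w)^2$ descend to $X$. By Stokes' theorem,
\[
0=\int_X i\partial\bar\partial u\wedge\omega=\int_X|\partial_zq|^2(\im w)^4\,i\,dz\wedge d\bar z\wedge\omega .
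\]
Hence $q$ depends only on $w$. This means that $y=M(z)\,y_0(w)$, where $M$ is a meromorphic family of M\"obius maps.

Either the first projection of $\pi$ is discrete, or $\pi$ is irreducible and both projections are injective with dense image \cite[Ch.~V]{Rag72}.

\step{Reducible lattices}
In the first case $\Fol$ is a fibration. An element of $\pi$ that acts trivially on $z$ transforms $y_0$ by a constant M\"obius map, since it preserves $q\,dw^2$. Its image in $\Gamma$ acts on each fibre by a conjugate of that map. So $t$ is constant on $N$, and Proposition~\ref{compact} gives row $1$ or $17$.

\step{Irreducible lattices}
The Schwarzian derivatives of $x(z)$ and $y_0(w)$ are holomorphic quadratic differentials on $\HH$ invariant under dense subgroups of $\PSL_2(\RR)$, so they vanish. We may thus take $x=z$ and $y_0=w$. Then $\mathcal D$ is injective, $\Gamma=\pi$, and $(z,w)$ are holomorphic coordinates on $r^{-1}(\Omega)=\HH\times\PP^1$. It remains to show that $M$ is rational.

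After a conjugation in $\PSL_2(\RR)^2$, the group $\pi$ contains a lattice $\Lambda$ of the group of maps $(z,w)\mapsto(az,bw)$ with $a,b>0$ \cite{PR72}. By Lemma~\ref{Z2}, after shrinking $\Lambda$, there is a $\Lambda$-invariant rational section. Write it as $w=h(z)$, so that $h(az)=bh(z)$ for $(a,b)\in\Lambda$. The first projection of $\Lambda$ is injective, so $\Lambda$ contains a sequence with $a\to1$ and $b\to\infty$. Therefore $h$ is identically $0$ or $\infty$. The $\Gamma$-translates of this section are infinitely many rational sections of the form $w=\mathrm{const}$. Three of them determine $M$, which is thus rational. The map $(x,y)\mapsto(z,w)$ is a geometric conjugation to row $14$.
\end{proof}

\section{Classification and proof}\label{final}

\subsection{Classification}\label{table}
In the table, $B$ is a compact Riemann surface and $(\Gamma_i,D_i)$ is a classical pair. The numbering is that of \cite[\S10.1]{Zh26}. Rows $10$ and $11$ of that table (affine groups with Kodaira and Hopf quotients) are not needed, as the other rows cover them.

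{\small
\begin{longtable}{|P{.04\textwidth}|P{.21\textwidth}|P{.19\textwidth}|P{.25\textwidth}|P{.15\textwidth}|}
\hline
 & $Y$ & $U$ & $\Gamma$ & $X$\\ \hline
\endhead
1 & $B\times\PP^1$ & $B\times D_1$ & $\{1\}\times\Gamma_1$ & $B\times D_1/\Gamma_1$\\ \hline
2 & $\PP(\mathcal E)$, with $\mathcal E$ an extension of $\OO_B$ by $\OO_B$ & $Y$ minus the section given by the extension & $\ZZ^2$ & principal elliptic bundle\\ \hline
3 & blow-up of a decomposable $\PP^1$-bundle over $B$ & Zariski open, with all fibres $\CC^*$ & $\ZZ$ & elliptic, singular fibres of type $mI_0$\\ \hline
4 & $B\times\PP^1$, $B$ elliptic & $B\times D_1$ & graph of a homomorphism $\Gamma_1\to\Aut(B)$ & $B$-bundle over $D_1/\Gamma_1$\\ \hline
5 & indecomposable $\PP^1$-bundle over an elliptic curve & $Y$ minus a section of square $0$ & $\ZZ^2$ & torus\\ \hline
6 & decomposable $\PP^1$-bundle over an elliptic curve & $Y$ minus two disjoint sections & $\ZZ$ & torus\\ \hline
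7--9 & $\PP^2$ & $\CC^2$, $\CC\times\CC^*$, $(\CC^*)^2$ & lattice in $U$, of rank $4$, $3$, $2$ & torus\\ \hline
12 & $\PP^2$ & $\HH\times\CC$ & Inoue's affine group & Inoue\\ \hline
13 & $\PP^2$ & ball & cocompact lattice in $\PU(1,2)$ & ball quotient\\ \hline
14 & $\PP^1\times\PP^1$ & $\HH\times\HH$ & irreducible cocompact lattice in $\PSL_2(\RR)^2$ & bidisk quotient\\ \hline
15 & Hirzebruch surface, blown up in at most two fibres & Zariski open, with all fibres $\CC^*$ & generated by $(ax,by)$ & Hopf\\ \hline
16 & Hirzebruch surface, blown up in at most one fibre & Zariski open, with all fibres $\CC^*$ & generated by $(x+a,by)$ & Hopf\\ \hline
17 & $\PP^1\times\PP^1$ & $D_1\times D_2$ & $\Gamma_1\times\Gamma_2$ & product of curves\\ \hline
18 & $\PP^1\times\PP^1$ & $D_1\times\CC^*$ & central extension of $\Gamma_1$ by $\ZZ$, with elements $(\gamma_1x,R(x)y)$, $R\in\CC(x)^*$ & principal elliptic bundle over $D_1/\Gamma_1$\\ \hline
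19 & $\PP^1\times\PP^1$ & $D_1\times\CC$ & central extension of $\Gamma_1$ by $\ZZ^2$, with elements $(\gamma_1x,y+R(x))$, $R\in\CC(x)$ & principal elliptic bundle over $D_1/\Gamma_1$\\ \hline
20 & $\PP^1\times\PP^1$ & $D_1\times\PP^1$ & acts on the first factor, isomorphically onto $\Gamma_1$ & $\PP^1$-bundle over $D_1/\Gamma_1$\\ \hline
21 & $\PP^1\times\PP^1$, blown up over $x=0$ & $\Phi^{-1}(U_0)$, see below & generated by a Jonqui\`eres twist $f=(ax,M(x)y)$, $0<|a|<1$, $M\in\PGL_2(\CC[x])$ & non-K\"ahler; Hopf or elliptic\\ \hline
\end{longtable}}

In row $21$, $\Phi(x,y)=(x,H(x)y)$ with $H:\CC\to\PGL_2(\CC)$ holomorphic. The map $\Phi f\Phi^{-1}$ is birational and elliptic, and with the domain $U_0$ it defines a birational Kleinian group belonging to row $3$, $15$ or $16$.

\subsection{Proofs}
\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{irrational} and Lemma~\ref{curves}, we may assume that $Y$ is rational and that $X$ has no rational curve. By Proposition~\ref{nolox}, $\Gamma$ has no loxodromic element. By Corollary~\ref{list}, $X$ is of one of the types (a)--(d).

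Suppose that $\Gamma$ is virtually abelian, which includes type (a). We may assume it abelian, and we put $A=\Gamma$. Suppose instead that $\Gamma$ is not virtually abelian and that $X$ is of type (b). Let $A$ be the image of the fundamental group of a general fibre. It is infinite by Lemma~\ref{curves}, and we may assume it central. In both cases $A$ is finitely generated and abelian. So it is bounded or contains a non-elliptic element, and Proposition~\ref{bounded} or~\ref{twist} applies. The remaining types (c) and (d) are covered by Propositions~\ref{inoue} and~\ref{ample}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Here $\Gamma=\pi_1(X)$, and every finite cover of $X$ has even first Betti number. So $\Gamma$ is not virtually cyclic, $X$ is not of class VII, and Theorem~\ref{B} applies. Rows $3$, $12$, $15$, $16$ and $21$ are excluded for the same reason. In rows $4$, $5$, $6$, $8$, $9$ and $18$ the set $U$ is not simply connected. In rows $1$ and $2$ we must have $B=\PP^1$. The extension in row $2$ then splits, and both rows fall under row $17$.
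\end{proof}

\subsection{The additional row is necessary}
\begin{example}\label{example}
Fix $0<|a|<1$ and put
\[
M(x)=\begin{pmatrix}1&x\\x&1+x^2\end{pmatrix},\qquad f(x,y)=(ax,M(x)y).
\]
The matrix $M_n(x)=M(a^{n-1}x)\cdots M(ax)M(x)$ has determinant $1$ and degree $2n$. So $f$ is a Jonqui\`eres twist, and $\langle f\rangle$ has no loxodromic element. Since $M(0)=1$, the matrices $M_n$ converge locally uniformly to an entire map $H:\CC\to\SL_2(\CC)$ with $H(0)=1$ and $H(ax)M(x)=H(x)$. Thus $\Phi(x,y)=(x,H(x)y)$ conjugates $f$ to $f_0=(ax,y)$.

Let $Y$ be the blow-up of $\PP^1\times\PP^1$ at $(0,0)$ and $(0,\infty)$. The maps $f$, $f_0$ and $\Phi$ fix the fibre $x=0$ pointwise, so they lift to the part of $Y$ over $\CC$. Remove from that part the strict transforms of $x=0$, $y=0$ and $y=\infty$, and call the result $U_0$. The substitution $(x,y)=(uv,u/v)$ identifies $U_0$ with $(\CC^2\setminus\{0\})/{\pm1}$, and $f_0$ with the homothety of ratio $\sqrt a$. Hence $\langle f\rangle$ is a birational Kleinian group on $U=\Phi^{-1}(U_0)$, with a Hopf surface as quotient.

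The set $U$ is not Zariski open. Otherwise the invariant section $\Phi^{-1}(\{y=0\})$ would be rational, contradicting \eqref{section}. Geometric conjugation and passage to a subgroup do not change this. But in each of the twenty rows of \cite{Zh26}, the domain is Zariski open whenever the group is virtually cyclic. Moreover $\pi_1(U)=\ZZ/2$, so $U$ is not even biholomorphic to the domain $\CC^2\setminus\{0\}$ of row $11$.
\end{example}

This family is lost in the treatment of Hopf surfaces in \cite[\S9.1]{Zh26}, where an invariant holomorphic section over $\CC$ in the complement of $U$ is taken to be algebraic.

\end{document}
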